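\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{exmp}{Example}[section]

\def\E{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bB{\mathbf{B}}
\def\bV{\mathbf{V}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\cJ{\mathcal{J}}
\def\R{\mathbb{R}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Interpolation for Every Distribution:\\ Dimension-Free Guarantees for Kernel ``Ridgeless'' Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for minimum-norm kernel interpolation of noisy data usually rest on a model for the inputs, such as independent coordinates, spherical symmetry, or well-behaved eigenfunctions. We show that the Laplace kernel needs no such model. For every input distribution, in every dimension, and for every sample size $n$ and bandwidth, the expected excess risk of the interpolant is at most $2\sigma^2+2\|f_*\|_{\cH}^2/(n+1)$. We then show that the noise term vanishes whenever the intrinsic dimension of the data and $\log n$ are both large compared with the logarithm of the ambient dimension $d$. For bounded densities and large samples it is $O(\sigma^2/d)$, and this order is optimal. Up to constants, the same upper bounds hold on the sphere for neural tangent kernels of ReLU networks of any fixed depth. The proofs rest on a deterministic inequality: in any finite subset of a Hilbert space, the squared leave-one-out weights received by a single point sum to at most $2$.
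\end{abstract}

\section{Introduction}

Kernel methods often predict well when they fit noisy labels exactly \citep{BMM}. \cite{LR} explained this by an implicit regularization: in high dimension, the kernel matrix is close to a linear kernel matrix plus a multiple of the identity, and the identity acts as a ridge penalty. Their argument requires that the dimension be proportional to the sample size and that the inputs be linear images of vectors with independent coordinates. The data sets on which interpolation is observed to work have no such structure. This leaves a basic question: what, if anything, must be assumed about the inputs for interpolation to be safe?

For the Laplace kernel $K(x,x')=\exp(-\|x-x'\|/b)$, we prove that nothing need be assumed. If the regression function $f_*$ lies in the associated Hilbert space $\cH$, the interpolant $\widehat f$ of $n$ observations satisfies
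\begin{align}\label{eq:intro}
\E(\widehat f(\bx)-\by)^2\;\le\;3\,\E(f_*(\bx)-\by)^2+\frac{2\|f_*\|_{\cH}^2}{n+1}.
\end{align}
The inputs may be heavy-tailed, discrete, clustered at many scales, or infinite-dimensional. Inequality \eqref{eq:intro} is a counterpart of the theorem of \cite{CH}, which bounds the asymptotic risk of the nearest neighbor rule by twice the Bayes risk. The difficulty here is that interpolation weights are signed and non-local, and come from inverting a matrix that can be arbitrarily ill-conditioned.

We next identify when the factor $3$ improves to $1+o(1)$. Two metric properties of the data suffice: a bound on covering numbers, and a bound on the probability that two inputs are close. The resulting estimate holds for all $n$ and $d$ at once. Both results extend to a class of inner-product kernels that contains ReLU neural tangent kernels (NTKs). Some restriction on the kernel is necessary, since no distribution-free bound exists for $\exp(-\|x-x'\|^\alpha)$ with $\alpha>1$.

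The mechanism is again an implicit regularization, but we obtain it from Schur products instead of random matrix theory. On every finite set, the Laplace kernel matrix dominates a diagonal matrix built from its own leave-one-out variances. An algebraic identity for Euclidean distances turns this diagonal into a bound on the influence of each label.

\subsection{Literature Review}

The analysis of \cite{LR} is based on the linearization of kernel matrices by \cite{EK}. It was extended to sample sizes polynomial in $d$ for product distributions \citep{LRZ} and for the uniform distribution on the sphere \citep{GMMM,Mis}. Recent work on kernel ridge regression treats product kernels \citep{ZLCL} and power-law anisotropy \citep{RWL}. A second line of work places its assumptions on the feature map. \cite{BLLT} and \cite{CLKB} use sub-Gaussian features, and \cite{MS} assume concentration properties of the eigenfunctions.

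In fixed dimension, interpolation with the Laplace and Sobolev kernels is inconsistent \citep{RZ,Buc}. Using a heuristic risk formula, \cite{Mal} predicted that its risk nevertheless stays bounded, a behavior they called \emph{tempered}, and that the excess risk of the Laplace kernel has order $\sigma^2/d$. The closest rigorous work is that of \cite{BS}. Their bounds apply to all $n$ and $d$, and involve the eigenvalues of the kernel and uniform bounds on sums of squared eigenfunctions. They deduce vanishing excess risk in high-dimensional regimes, and in fixed dimension a variance bound that still grows with $n$. Consistency is available for local averaging rules \citep{DGK} and for kernels with a spike that is tuned to $n$ \citep{HHLS}. \cite{LRe} give a distribution-free bound on the cumulative online error in terms of the norm of the interpolant, but under label noise the squared norm grows at least linearly in $n$. We know of no earlier bound on the noise error of a standard kernel that is uniform over distributions, dimensions and sample sizes.

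Several of our tools have precedents. Bounding the total weight that one point can receive is the strategy of \cite{Sto} for nearest neighbor rules. Testing an equation against a weight to obtain a positive form, in a domain with no regularity, is the method of \cite{MM} for polyharmonic functions, and it suggested our Theorem~\ref{thm:load}. \cite{CX} compared the NTK with the Laplace kernel through their Taylor coefficients, and we use a refinement of that comparison.

\section{Preliminaries}

\subsection{Problem Formulation}

The data $(x_i,y_i)$, $1\le i\le n$, and the test pair $(\bx,\by)$ are i.i.d. The input $\bx$ has law $\mu$ on a separable Hilbert space, for instance $\R^d$, and $\by$ is real. Put $f_*(x)=\E[\by|\bx=x]$ and $\sigma^2(x)={\rm Var}(\by|\bx=x)$. Given a strictly positive definite kernel $K$ with reproducing kernel Hilbert space $\cH$, the ridgeless estimator is
\begin{align}\label{eq:est}
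\widehat f(x)=K(x,X)K(X,X)^{+}Y,
\end{align}
where $K(X,X)=[K(x_i,x_j)]$, $Y=(y_i)$, and $+$ denotes the pseudo-inverse. For distinct inputs, $\widehat f$ is the interpolant of smallest $\cH$-norm. If an input is repeated, \eqref{eq:est} averages its labels and then interpolates.

Since $\widehat f$ is linear in $Y$, the excess risk splits as
\begin{align*}
\E(\widehat f(\bx)-f_*(\bx))^2=\bV+\bB,\qquad
\bV:=\E\,{\rm Var}(\widehat f(\bx)\,|\,X,\bx),\quad
\bB:=\E\big(\E[\widehat f(\bx)|X,\bx]-f_*(\bx)\big)^2 .
\end{align*}
The outer expectations include the draw of $X$.

\subsection{Notation and Background on the Laplace Kernel}

We write $A\succeq B$ if $A-B$ is positive semidefinite, $A\circ B$ for the entrywise product, and $A^{\circ m}$ for the entrywise power. Schur's theorem, that $A,B\succeq0$ implies $A\circ B\succeq0$, is used throughout. The symbols $\precsim$ and $\asymp$ hide absolute constants unless stated otherwise. For $A\succeq 0$ define
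\begin{align*}
\gamma_i(A):=\min\{v^\top Av: v_i=1\}=\max\{c: A\succeq c\,e_ie_i^\top\}.
\end{align*}
If $A$ is a Gram matrix, this is the squared distance from the $i$th vector to the span of the others. It is monotone in $A$, and equals $1/(A^{-1})_{ii}$ when $A$ is invertible.

In the proofs we rescale the inputs so that the bandwidth is $b=1$. For distinct points $x_1,\dots,x_N$ we set
\begin{align*}
r_{ij}=\|x_i-x_j\|,\qquad K=[e^{-r_{ij}}],\qquad Q=K^{-1},\qquad \gamma_i=\gamma_i(K)=1/Q_{ii}\in(0,1].
\end{align*}
Let $\nu_0(t)=(4\pi)^{-1/2}t^{-3/2}$ and $\nu(t)=e^{-1/(4t)}\nu_0(t)$. We use the classical formulas
\begin{align*}
e^{-mr}=m\int_0^\infty e^{-tr^2}e^{-m^2/(4t)}\nu_0(t)\,dt,\qquad r=\int_0^\infty(1-e^{-tr^2})\nu_0(t)\,dt .
\end{align*}
The Gaussian matrices $G_t=[e^{-tr_{ij}^2}]$ are positive definite. Hence $K=\int G_t\,\nu(t)dt$ is positive definite, and
\begin{align}
K-\frac1mK^{\circ m}&=\int_0^\infty\big(1-e^{-(m^2-1)/(4t)}\big)G_t\,\nu(t)\,dt\succeq0 &&\text{for } m\ge1,\label{eq:power}\\
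v^\top Kv&\le-\sum_{i,l}v_iv_l\,r_{il} &&\text{if } \textstyle\sum_iv_i=0.\label{eq:flat}
\end{align}
Finally, we put $W=2K-K^{\circ2}$ and $Z_t=\int_0^tG_u\,\nu(u)du$.

\section{Main Result}

The first theorem uses two assumptions, and neither restricts the input distribution.
\begin{enumerate}[label={\bf (A.\arabic*)}]
\item Target: $f_*\in\cH$.
\item Noise: the Bayes risk $\bar\sigma^2:=\E\,\sigma^2(\bx)$ is finite.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $K(x,x')=\exp(-\|x-x'\|/b)$ with any $b>0$. Under (A.1)--(A.2), for every distribution $\mu$ and every $n\ge1$,
\begin{align*}
\bV\le2\bar\sigma^2,\qquad \bB\le\frac{2\|f_*\|_{\cH}^2}{n+1}.
\end{align*}
\end{theorem}

To make the variance small, we ask that $\mu$ be a distribution on $\R^d$ of intrinsic dimension $D\in[1,d]$, in the following sense. There are $R>0$ and $L\ge1$ such that:
\begin{enumerate}[label={\bf (A.\arabic*)},start=3]
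\item Covering: for $0<s\le R$, the support of $\mu$ is covered by at most $(R/s)^D$ closed balls of radius $s$.
\item Small balls: $\Prob(\|x_1-x_2\|\le s)\le(Ls/R)^D$ for all $s>0$.
\end{enumerate}
The bound is stated in terms of
\begin{align}\label{eq:k}
\kappa:=\min\{D,\log n\},\qquad k:=\frac{\kappa}{\log(ed/\kappa)} .
\end{align}

\begin{theorem}\label{thm:benign}
There is an absolute constant $C$ with the following property. Let $K$ be the Laplace kernel with any bandwidth $b$, let $n\ge2$, and assume (A.3)--(A.4) and $\sigma^2(x)\le\sigma^2$ for all $x$. Then
\begin{align}\label{eq:slow}
\bV\le C\sigma^2\frac{L}{\sqrt k}.
\end{align}
If in addition $b\le R$ and $k\ge\log\kappa$, then
\begin{align}\label{eq:fast}
\bV\le C\sigma^2\frac{L^2}{k}.
\end{align}
\end{theorem}

For inner-product kernels we impose a condition on Taylor coefficients.
\begin{enumerate}[label={\bf (A.\arabic*)},start=5]
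\item The inputs lie on the unit sphere, and $K(x,x')=h(\langle x,x'\rangle)$ with $h(t)=\sum_{m\ge0}h_mt^m$, where all $h_m>0$ and $h_m=c\,m^{-3/2}+O(m^{-2})$ for some $c>0$.
\end{enumerate}

\begin{theorem}\label{thm:ntk}
Under (A.5) there is a constant $C_h$, depending only on $h$, such that (A.1)--(A.2) imply
\begin{align*}
\bV\le C_h\bar\sigma^2,\qquad\bB\le\frac{C_h\|f_*\|_{\cH}^2}{n+1}
\end{align*}
for every dimension, every $\mu$ and every $n\geq 1$. Theorem~\ref{thm:benign} also holds for this kernel, with $C_h$ in place of $C$ and with $b=1$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:ntk} say that no input distribution can make these kernels amplify the noise by more than a constant. Theorem~\ref{thm:benign} says that high dimension makes them average it out. The quantity $k$ has a concrete meaning. A ball whose radius is a few times the typical spacing of the data contains about $e^\kappa$ sample points, and $k$ is, up to constants, the degree at which polynomials in $d$ variables have that many coefficients. So the variance is small when there are enough nearby points to support a local polynomial fit of high degree.

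\paragraph{Discussion of the assumptions}
\begin{itemize}
\item Assumption (A.1) is the one made by \cite{LR}. It is used only for the bias. The bandwidth affects Theorem~\ref{thm:main} only through $\|f_*\|_{\cH}$.
\item Assumptions (A.3)--(A.4) require bounded support. They require no density, smoothness of the support, independence or symmetry.
\item The condition $k\ge\log\kappa$ holds as soon as $k\ge\log\log d$, up to a constant factor. We have not optimized $C$.
\item When $n\asymp d$, the quantity $k$ is bounded and we obtain only a constant variance. The bound of \cite{LR} can be smaller there, when their model applies.
\item Assumption (A.5) holds for the NTK of a fully connected ReLU network of any depth with a bias in the first layer (Proposition~\ref{prop:ntk}).
\end{itemize}

\section{Behavior of the Bounds}

We work out Theorem~\ref{thm:benign} in two cases, and then show that the restriction on the kernel is needed. The propositions of this section are proved in Appendix~\ref{app:prop}.

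\paragraph{Case $D=d$}
For $s\le 3a$, a ball of radius $a$ in $\R^d$ is covered by at most $(3a/s)^d$ balls of radius $s$ centered in it. Suppose that $\mu$ is supported in such a ball and has density at most $L_0^d$ times the uniform density. Then (A.3)--(A.4) hold with $D=d$, $R=3a$ and $L=3L_0$. Since $1/k\le1/d+\log(ed)/\log n$ for $n\geq3$, and $k=d$ for $n\ge e^d$, we obtain the following.

\begin{corollary}[Bounded densities]\label{cor:density}
For such $\mu$, any bandwidth and $n\ge3$, if $f_*\in\cH$ and $\sigma^2(x)\le\sigma^2$, the Laplace interpolant satisfies
\begin{align*}
\E(\widehat f(\bx)-f_*(\bx))^2\precsim\sigma^2L_0\sqrt{\frac1d+\frac{\log(ed)}{\log n}}+\frac{\|f_*\|_{\cH}^2}{n}.
\end{align*}
If $b\le3a$ and $n\ge e^d$, the first term can be replaced by $\sigma^2L_0^2/d$.
\end{corollary}

For bounded $L_0$ and $\|f_*\|_{\cH}^2=o(n)$, interpolation is therefore consistent whenever $d\to\infty$ and $n$ grows faster than every power of $d$. The dimension may grow arbitrarily slowly.

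\begin{exmp}[Dependent coordinates]
The uniform distribution on a cube satisfies the hypothesis with $L_0$ an absolute constant. So does its conditioning on any event of probability at least $e^{-d}$, however irregular that event is.
\end{exmp}

\begin{exmp}[Perturbed data]
Take any distribution on the unit ball and add independent noise, uniform on the ball of radius $\tau$. The hypothesis holds with $a=1+\tau$ and $L_0=1+1/\tau$.
\end{exmp}

The order $1/d$, which is the one predicted by \cite{Mal}, cannot be improved.

\begin{proposition}\label{prop:lower}
There are absolute constants $c,d_0>0$ such that the following holds for $d\ge d_0$. If $\mu$ is uniform on the unit ball of $\R^d$, $b=1$ and $\sigma^2(x)\equiv\sigma^2$, then $\liminf_{n\to\infty}\bV\ge c\,\sigma^2/d$.
\end{proposition}

\paragraph{Case $D<d$}
The ambient dimension enters \eqref{eq:k} only through a logarithm. For bounded $L$, the variance vanishes as soon as $\min\{D,\log n\}/\log(ed)\to\infty$.

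\begin{exmp}[Non-linear latent variables]
Let $\mathbf z\in\R^D$ satisfy the hypothesis of Corollary~\ref{cor:density} in dimension $D$. Let $\bx=\Phi(\mathbf z)$, where $\Phi:\R^D\to\R^d$ is any map with $\|z-z'\|/L_1\le\|\Phi(z)-\Phi(z')\|\le\|z-z'\|$. Then (A.3)--(A.4) hold with $R=3a$ and $L=3L_0L_1$, and
\begin{align*}
\bV\precsim\sigma^2L_0L_1\sqrt{\frac{\log(ed)}{\min\{D,\log n\}}}.
\end{align*}
\end{exmp}

\paragraph{Smoother kernels}
Within the exponential power family, the Laplace kernel is exactly the boundary for a distribution-free theory.

\begin{proposition}\label{prop:alpha}
Let $K(x,x')=\exp(-\|x-x'\|^\alpha)$. If $0<\alpha\le1$, the conclusions of Theorem~\ref{thm:main} hold. If $1<\alpha\le2$ and $\sigma^2(x)\equiv1$, then for every $n\ge2$ the supremum of $\bV$ over distributions on $[0,1]$ is infinite.
\end{proposition}

\section{Proofs}

We express the risk through leave-one-out weights (Section~\ref{sec:dec}) and find a diagonal matrix below $K$ (Section~\ref{sec:reg}). Sections~\ref{sec:var} and~\ref{sec:bias} then prove Theorem~\ref{thm:main}. Theorems~\ref{thm:benign} and~\ref{thm:ntk} are proved in Sections~\ref{sec:high} and~\ref{sec:inner}.

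\subsection{Bias-Variance Decomposition}\label{sec:dec}

Let $N=n+1$ and let $x_1,\dots,x_N$ be i.i.d.\ from $\mu$. Train the estimator on all points except $x_i$, and write its prediction at $x_i$ as $\sum_{j\ne i}u_{ij}y_j$. The next lemma is standard, and holds for any strictly positive definite kernel with its own $Q$ and $\gamma_i$.

\begin{lemma}\label{lem:dec}
We have
\begin{align}\label{eq:dec}
\bV=\frac1N\E\sum_j\sigma^2(x_j)\sum_{i\ne j}u_{ij}^2,\qquad
\bB=\frac1N\E\sum_i\Big(f_*(x_i)-\sum_{j\ne i}u_{ij}f_*(x_j)\Big)^2 .
\end{align}
If the points are distinct, then $u_{ij}=-\gamma_iQ_{ij}$, and so $f_i-\sum_{j\ne i}u_{ij}f_j=\gamma_i(Qf)_i$ for every $f\in\R^N$.
\end{lemma}

\begin{proof}
By exchangeability any $x_i$ can serve as the test point. Given the inputs, the prediction at $x_i$ has mean $\sum_{j\ne i}u_{ij}f_*(x_j)$ and variance $\sum_{j\ne i}u_{ij}^2\sigma^2(x_j)$. Averaging over $i$ gives \eqref{eq:dec}. For distinct points, the weights are determined by $\sum_{j\ne i}u_{ij}K_{jl}=K_{il}$ for all $l\ne i$. The numbers $-Q_{ij}/Q_{ii}$ solve this system because $(QK)_{il}=0$.
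\end{proof}

\subsection{Implicit Regularization}\label{sec:reg}

The following elementary lemma is in the spirit of the inequality of \cite{Opp}. See \cite{Kha} for other lower bounds on Schur products.

\begin{lemma}\label{lem:schur}
Let $A,B\succeq0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $A\circ B\succeq\diag\big(\gamma_i(A)\gamma_i(B)\big)$.
\item If $A_{ii}=1$, then $\gamma_i(A^{\circ m})\ge1-(1-\gamma_i(A))^m$ for every integer $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $B$ as a Gram matrix. The Gram--Schmidt process gives $B=\sum_lb_lb_l^\top$, where $b_l(l)^2$ is the squared distance from the $l$th vector to the span of the preceding ones. Thus $b_l(l)^2\ge\gamma_l(B)$, and
\begin{align*}
A\circ B=\sum_l\diag(b_l)\,A\,\diag(b_l)\succeq\sum_l\gamma_l(A)\,b_l(l)^2\,e_le_l^\top .
\end{align*}
This proves (i). For (ii), put $c=\gamma_i(A)$ and note that $A^{\circ m}-(1-(1-c)^m)e_ie_i^\top=(A-ce_ie_i^\top)^{\circ m}\succeq0$.
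\end{proof}

Call a diagonal matrix $\Delta=\diag(\Delta_i)$ \emph{admissible} if $0\preceq\Delta\preceq K$. Such a matrix plays the role of the implicit ridge of \cite{LR}, and it may vary from point to point. Since $Q\Delta Q\preceq Q$, every admissible $\Delta$ satisfies
\begin{align}\label{eq:bessel}
\sum_i\Delta_i(Qf)_i^2\le f^\top Qf\quad\text{for all } f\in\R^N,\qquad\text{and in particular}\qquad\sum_j\Delta_jQ_{ij}^2\le\frac1{\gamma_i}.
\end{align}

\begin{lemma}\label{lem:ridge}
The matrix $\diag(\gamma_i^2/2)$ is admissible. So is $\diag\big(\min\{\gamma_i,g\}^2/(16g)\big)$, for every $g>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} and Lemma~\ref{lem:schur},
\begin{align*}
K\succeq\frac1{2m}K^{\circ m}\circ K^{\circ m}\succeq\frac1{2m}\diag\big((1-(1-\gamma_i)^m)^2\big).
\end{align*}
The first claim is the case $m=1$. For the second, take $m=\max\{1,\lfloor1/g\rfloor\}\ge1/(2g)$ and $c=\min\{\gamma_i,g\}$. Then $mc\le1$, so $1-(1-c)^m\ge mc/2$, and the $i$th entry is at least $mc^2/8$.
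\end{proof}

\subsection{Variance}\label{sec:var}

\begin{theorem}[Influence of one label]\label{thm:load}
Let $x_1,\dots,x_N$ be distinct points of a Hilbert space. For every $j$ and every admissible $\Delta$,
\begin{align}
\sum_{i\ne j}u_{ij}^2=\sum_{i\ne j}\gamma_i^2Q_{ij}^2&\le2,\label{eq:load}\\
\sum_{i\ne j}\Delta_i\,r_{ij}\,Q_{ij}^2&\le1.\label{eq:first}
\end{align}
\end{theorem}

\begin{remark}
The constant in \eqref{eq:load} is optimal. For the points $-\varepsilon,0,\varepsilon$ on the line and $x_j=0$, the sum equals $2e^{-2\varepsilon}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
Translate so that $x_j=0$, and write $r_i=\|x_i\|$. On the indices $i,l\ne j$ define
\begin{align*}
\Lambda_{il}=\frac{r_i+r_l-r_{il}}2,\qquad
S_{il}=e^{-r_{il}}-e^{-r_i-r_l}=e^{-r_i-r_l}\big(e^{2\Lambda_{il}}-1\big).
\end{align*}
Here $\Lambda$ is the covariance of L\'evy's Brownian motion, and $S$ is the Schur complement of the entry $K_{jj}$. Thus $v^\top Sv$ is the minimum of $\tilde v^\top K\tilde v$ over all extensions $\tilde v$ of $v$ by a $j$th coordinate. This gives $\gamma_i(S)=\gamma_i$ and $S\succeq\diag(\Delta_i)_{i\ne j}$. Applying \eqref{eq:flat} to the extension with sum zero gives $S\preceq2\Lambda$. By Lemma~\ref{lem:schur}(i) and $\Lambda_{ii}=r_i$, we conclude that
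\begin{align}\label{eq:LS}
\Lambda\circ S\succeq\tfrac12S\circ S\succeq\diag(\gamma_i^2/2),\qquad\Lambda\circ S\succeq\diag(r_i\Delta_i).
\end{align}
Let $a=(Q_{ij})_{i\ne j}$. In view of \eqref{eq:LS}, both claims follow once we show that $a^\top(\Lambda\circ S)a\le1$.

Square the relation $r_{il}=r_i+r_l-2\Lambda_{il}$ and use $r_{il}^2=r_i^2+r_l^2-2\langle x_i,x_l\rangle$. The result is the identity
\begin{align}\label{eq:identity}
2(r_i+r_l)\Lambda_{il}=r_ir_l+\langle x_i,x_l\rangle+2\Lambda_{il}^2 .
\end{align}
Let $F_{il}=\sum_{m\ge0}(2\Lambda_{il})^m/(m+1)!$, so that $2\Lambda_{il}F_{il}=e^{2\Lambda_{il}}-1$ and $F\succeq11^\top$. Multiplying \eqref{eq:identity} by $e^{-r_i-r_l}F_{il}$ gives
\begin{align*}
(r_i+r_l)S_{il}=e^{-r_i-r_l}\big(r_ir_l+\langle x_i,x_l\rangle\big)F_{il}+\Lambda_{il}S_{il}.
\end{align*}
With $p_i=r_ie^{-r_i}$, Schur's theorem now yields
\begin{align}\label{eq:positivity}
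\big[(r_i+r_l)S_{il}\big]\succeq pp^\top+\Lambda\circ S .
\end{align}
Eliminating $Q_{jj}$ from the equation $KQe_j=e_j$ shows that $(Sa)_i=-e^{-r_i}$. The quadratic form of the left side of \eqref{eq:positivity} at $a$ is therefore $2\sum_ia_ir_i(Sa)_i=-2p^\top a$. Hence
\begin{align*}
a^\top(\Lambda\circ S)a\le-2p^\top a-(p^\top a)^2\le1,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of the variance bound in Theorem~\ref{thm:main}]
By \eqref{eq:dec}, it suffices to check that $\sum_{i\ne j}u_{ij}^2\le2$ also when points are repeated. If $x_i$ occurs more than once, the prediction at $x_i$ is the average of the other labels at that location. If $x_i$ occurs once, the weights are those computed from the distinct locations, divided equally among the copies of each location. Let $x_j$ occur $m$ times. For $m=1$, the sum is at most $2$ by \eqref{eq:load}. For $m\ge2$, it is at most $1/(m-1)+2/m^2\le2$.
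\end{proof}

\subsection{Bias}\label{sec:bias}

\begin{proof}[Proof of the bias bound in Theorem~\ref{thm:main}]
A repeated point contributes zero to $\bB$ in \eqref{eq:dec}, and deleting extra copies does not change the contribution of a point that occurs once. We may therefore assume that the points are distinct. Let $f=(f_*(x_i))_i$. By Lemma~\ref{lem:ridge} and \eqref{eq:bessel},
\begin{align*}
\sum_i\gamma_i^2(Qf)_i^2\le2f^\top Qf\le2\|f_*\|_{\cH}^2 .
\end{align*}
The last step holds because $f^\top Qf$ is the smallest squared norm of a function with these values. Now apply Lemma~\ref{lem:dec}.
\end{proof}

\subsection{Variance in High Dimension}\label{sec:high}

Inequality \eqref{eq:first} improves on \eqref{eq:load} when the $\gamma_i$ are small compared with the distances between points. For the rate \eqref{eq:fast} we also need a version with squared distances. Write $a_j=Qe_j$ and $w_j=a_j^\top Wa_j$.

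\begin{lemma}\label{lem:second}
For every $j$ and every admissible $\Delta$,
\begin{align}\label{eq:second}
\sum_{i\ne j}\Delta_i\,r_{ij}^2\,Q_{ij}^2\le w_j\le1 .
\end{align}
Moreover, $a_j^\top Z_ta_j\le2\sqrt t$ for $t\ge1$.
\end{lemma}

\begin{proof}
We have $a_j^\top Ka_j=1/\gamma_j$. By Lemma~\ref{lem:schur}(ii),
\begin{align*}
a_j^\top K^{\circ m}a_j\ge\frac{1-(1-\gamma_j)^m}{\gamma_j^2}\ge\frac m{\gamma_j}-\binom m2,
\qquad\text{so}\qquad a_j^\top\Big(K-\frac1mK^{\circ m}\Big)a_j\le\frac{m-1}2 .
\end{align*}
The case $m=2$ is $w_j\le1$. For $m=\lceil2\sqrt t\rceil$ we have $m^2-1\ge3t$, so \eqref{eq:power} gives $Z_t\preceq2(K-K^{\circ m}/m)$. This proves the last claim.

For the first inequality, translate so that $x_j=0$. Since $Ka_j=e_j$, the quadratic form of $[(\|x_i\|^2+\|x_l\|^2)K_{il}]$ vanishes at $a_j$. Therefore
\begin{align*}
a_j^\top[-r_{il}^2K_{il}]\,a_j=2a_j^\top[\langle x_i,x_l\rangle K_{il}]\,a_j\ge2\sum_i\Delta_i\,r_{ij}^2\,Q_{ij}^2 .
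\end{align*}
Integration by parts gives $[-r_{il}^2K_{il}]=-\int G_t\,\nu'(t)dt$. With $z=3/(4t)$,
\begin{align*}
-\nu'(t)/\nu(t)=2z-\tfrac49z^2\le\min\{2z,\tfrac94\}\le4(1-e^{-z}).
\end{align*}
By \eqref{eq:power} with $m=2$, this means that $[-r_{il}^2K_{il}]\preceq2W$.
\end{proof}

We now fix the parameters for Theorem~\ref{thm:benign}. By Theorem~\ref{thm:main}, we may assume $k\ge80L^2$. Then
\begin{align}\label{eq:standing}
80\le k\le\kappa\le D,\qquad n\ge e^\kappa,\qquad L\le\sqrt k .
\end{align}
By (A.4), the points are almost surely distinct. Define
\begin{align}\label{eq:params}
\rho=Rn^{-1/D},\qquad q=\lfloor k/20\rfloor,\qquad g=\frac{256e\rho}{\sqrt q},\qquad r_*=\frac\rho{eL},\qquad m_*=\Big\lceil\frac{e^2L\kappa}\rho\Big\rceil .
\end{align}
The length $\rho$ is the typical spacing of the sample. The next lemma says that most $\gamma_i$ are smaller than $\rho$ by a factor of order $\sqrt k$, while most points have no neighbor within distance $r_*$. It is proved in Appendix~\ref{app:lem}.

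\begin{lemma}\label{lem:geometry}
Assume (A.3)--(A.4) and \eqref{eq:standing}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Almost surely, $\sum_{i:\gamma_i>g}\gamma_i\precsim n\rho\,e^{-\kappa/4}$.
\item There is a random set $\cJ$ of indices with $\Prob(j\notin\cJ)\le3e^{-\kappa}$ for every $j$, such that $\min_{i\ne j}r_{ij}\ge r_*$ for $j\in\cJ$ and the matrix $\diag({\bf1}\{j\in\cJ\}/(4m_*))$ is admissible.
\item If $R\ge1$ and $k\ge\log\kappa$, then $\frac1N\E\sum_{j\in\cJ}w_j\precsim\rho/\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:benign}]
We bound $\frac1N\E\sum_j\sum_{i\ne j}\gamma_i^2Q_{ij}^2$ by splitting the pairs $(i,j)$ into three groups.

Pairs with $j\notin\cJ$ contribute at most $6e^{-\kappa}$, by \eqref{eq:load}.

Next consider pairs with $j\in\cJ$ and $\gamma_i>g$. They exist only if $g<1$, in which case $\rho\precsim\sqrt k$ and $m_*\rho\precsim L\kappa$. By \eqref{eq:bessel} and Lemma~\ref{lem:geometry}(ii), $\sum_{j\in\cJ}\gamma_i^2Q_{ij}^2\le4m_*\gamma_i$. By Lemma~\ref{lem:geometry}(i), these pairs contribute at most a constant times $L\kappa e^{-\kappa/4}\precsim1/k$.

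Finally, for $j\in\cJ$ apply \eqref{eq:first} and \eqref{eq:second} with the second matrix of Lemma~\ref{lem:ridge}:
\begin{align*}
\sum_{i\ne j:\ \gamma_i\le g}\gamma_i^2Q_{ij}^2\le16g\,\min\Big\{\frac1{r_*},\frac{w_j}{r_*^2}\Big\}.
\end{align*}
Since $g/r_*\precsim L/\sqrt k$, we obtain \eqref{eq:slow}. Under the additional hypotheses, Lemma~\ref{lem:geometry}(iii) bounds the contribution of this group by a constant times $g\rho/(r_*^2\sqrt k)\precsim L^2/k$. This gives \eqref{eq:fast}.
\end{proof}

\subsection{Inner-Product Kernels}\label{sec:inner}

\begin{proof}[Proof of Theorem~\ref{thm:ntk}]
In this proof constants may depend on $h$. We keep the notation $K,Q,\gamma_i,W$ for the Laplace kernel, and write $\widetilde K,\widetilde Q,\widetilde\gamma_i$ for the kernel $h$. Let $P_m=[\langle x_i,x_l\rangle^m]\succeq0$.

On the unit sphere, $G_t=\sum_me^{-2t}(2t)^mP_m/m!$. Hence $K=\sum_m\ell_mP_m$ and $W=\sum_m\beta_mP_m$, with positive coefficients that do not depend on the points or the dimension. The mixing densities of $K$ and $W$ are $\nu_0(t)+O(t^{-5/2})$ and $\frac3{2t}\nu_0(t)+O(t^{-7/2})$, uniformly in $t>0$. For fixed $p$ and $m\to\infty$,
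\begin{align*}
\int_0^\infty e^{-2t}\frac{(2t)^m}{m!}\,t^{-p}dt=2^{p-1}\frac{\Gamma(m+1-p)}{m!}=2^{p-1}m^{-p}\big(1+O(1/m)\big).
\end{align*}
It follows that $\ell_m=(2\pi)^{-1/2}m^{-3/2}+O(m^{-5/2})$ and $\beta_m\asymp(m+1)^{-5/2}$.

Multiplying $h$ by a constant leaves the estimator unchanged and only rescales the norm of $\cH$, so we may assume $c=(2\pi)^{-1/2}$ in (A.5). Then $h_m\asymp\ell_m$ and $(h_m-\ell_m)^2\precsim h_m\beta_m$ for all $m$. The first relation shows that $\widetilde K$ and $K$ are comparable as quadratic forms, so $\widetilde\gamma_i\asymp\gamma_i$. It also shows that \eqref{eq:bessel} holds for $\widetilde Q$ up to a constant. The bias bound follows as in Section~\ref{sec:bias}.

For the variance, write $\widetilde Qe_j=a_j-v$, where $v=\widetilde Q(\widetilde K-K)a_j$. By the Cauchy--Schwarz inequality,
\begin{align*}
v^\top\widetilde Kv=\sum_m(h_m-\ell_m)\,v^\top P_ma_j\precsim\Big(\sum_mh_m\,v^\top P_mv\Big)^{1/2}\Big(\sum_m\beta_m\,a_j^\top P_ma_j\Big)^{1/2}=\big(v^\top\widetilde Kv\cdot w_j\big)^{1/2}.
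\end{align*}
Thus $\sum_i\Delta_iv_i^2\le v^\top Kv\precsim w_j\le1$ for every admissible $\Delta$, including $\diag(\gamma_i^2/2)$. Since $r_{ij}\le2$, the left sides of \eqref{eq:load}, \eqref{eq:first} and \eqref{eq:second} with $\widetilde Q_{ij}$ in place of $Q_{ij}$ obey the same bounds, up to constants.

The squared weights for $h$ are $\widetilde\gamma_i^2\widetilde Q_{ij}^2\asymp\gamma_i^2\widetilde Q_{ij}^2$. The proofs of the variance bounds in Theorems~\ref{thm:main} and~\ref{thm:benign} use the weights only through these three inequalities and \eqref{eq:bessel}. They therefore apply to $h$, with Lemma~\ref{lem:geometry} still used for the Laplace matrix.
\end{proof}

\section{Further Discussion}

The results separate two effects. That the noise error is bounded is a property of the kernel alone, and the data cannot destroy it. That the noise error is small is an effect of dimension, and a metric notion of dimension is enough to produce it.

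Several questions remain. The best constant in the variance bound of Theorem~\ref{thm:main} lies between $1$ and $2$, as the case of a point mass and $n=1$ shows. Our bounds are in expectation, and we have not studied deviations beyond Markov's inequality. We do not know whether \eqref{eq:fast} holds without its two side conditions, and we have proved it optimal only for $D=d$, bounded $L$ and large $n$. It would also be interesting to determine which targets outside $\cH$ admit a distribution-free bias bound.

\appendix

\section{Propositions}\label{app:prop}

Let $\psi_0(u)=1-\arccos(u)/\pi$ and $\psi_1(u)=u\psi_0(u)+\sqrt{1-u^2}/\pi$. A bias in the first layer amounts to feeding the network $(x,1)/\sqrt2$. For unit vectors with $t=\langle x,x'\rangle$, the NTK $\Theta_p$ of a ReLU network with $p$ hidden layers is then given by the recursion \citep{BM}
\begin{align*}
U_0=\Theta_0=\frac{1+t}2,\qquad U_p=\psi_1(U_{p-1}),\qquad\Theta_p=U_p+\Theta_{p-1}\psi_0(U_{p-1}).
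\end{align*}

\begin{proposition}\label{prop:ntk}
For every $p\ge1$, the function $h=\Theta_p$ satisfies (A.5).
\end{proposition}

\begin{proof}
We use singularity analysis, as in \cite{CX}. The functions $\psi_0,\psi_1$ have nonnegative Taylor coefficients with sum $1$, and they map the open unit disc into itself. Hence $\Theta_p$ is a power series in $(1+t)/2$ with nonnegative coefficients. It is analytic in the disc $|1+t|<2$, which contains the closed unit disc except for $t=1$.

Put $s=\sqrt{1-t}$. We claim that $U_p$ is analytic in $s$ near $0$, with $U_p=1-s^2/2+O(s^3)$. This is true for $p=0$. If it is true for $p$, then $\theta=\arccos U_p=2\arcsin\sqrt{(1-U_p)/2}=s+O(s^2)$ is analytic in $s$, and
\begin{align*}
U_{p+1}=\frac{(\pi-\theta)\cos\theta+\sin\theta}\pi=1-\frac{\theta^2}2+O(\theta^3).
\end{align*}
This proves the claim. Since $\psi_0(U_p)=1-\theta/\pi$, the function $\Theta_p$ is also analytic in $s$, and $\Theta_p=p+1-c_ps+O(s^2)$ with $c_0=0$ and $c_p=c_{p-1}+p/\pi$.

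The transfer theorem of \cite{FO} states the following. If a function is analytic in $\{|t|<1+\eta,\ |\arg(t-1)|>\phi\}$ for some $\eta>0$ and $0<\phi<\pi/2$, and is $O(|1-t|^{3/2})$ there, then its Taylor coefficients are $O(m^{-5/2})$. Apply it to $\Theta_p$ minus its terms of order at most $2$ in $s$. This gives $h_m=c_p(4\pi)^{-1/2}m^{-3/2}+O(m^{-5/2})$. In particular, the series in $(1+t)/2$ has infinitely many nonzero terms, so every $h_m$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of the kernel operator on $L^2_\mu$, with orthonormal eigenfunctions $f_l$. Let $p$ be the density of $\mu$, and let
\begin{align*}
\widehat K(\xi)=2^d\pi^{(d-1)/2}\,\Gamma\Big(\frac{d+1}2\Big)(1+\|\xi\|^2)^{-(d+1)/2}
\end{align*}
be the Fourier transform of $e^{-\|x\|}$. By the theorem of \cite{Wid}, the number of eigenvalues above $\lambda$ is asymptotic, as $\lambda\to0$, to $(2\pi)^{-d}{\rm vol}\{(x,\xi):p(x)\widehat K(\xi)>\lambda\}$. With $\omega_d$ the volume of the unit ball, this reads
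\begin{align*}
\lim_{l\to\infty}l^{1+1/d}\lambda_l=\frac{\Gamma(\frac{d+1}2)\,\omega_d^{2/d}}{2\pi^{3/2}\,\Gamma(\frac d2+1)}\asymp d^{-3/2}.
\end{align*}

Take $d$ and then $n$ large. Lemma~\ref{lem:geometry} applies with $R=L=3$ and $k=\kappa=D=d$. Let $M=\lfloor\varepsilon n/d\rfloor$, where $\varepsilon\in(0,1)$ is a small absolute constant. Then $1/\lambda_M\precsim d^{3/2}M/\rho$.

Let $\widehat f_l$ be the interpolant of the noiseless values of $f_l$, and identify $f_l$ with its vector of values on the sample. We have $\|f_l\|_{\cH}^2=1/\lambda_l$ and $\sum_{l\le M}f_lf_l^\top\preceq K/\lambda_M$. For indices with $\gamma_i\le g$, use the first fact together with Lemma~\ref{lem:ridge} and \eqref{eq:bessel}. For the other indices, the second fact gives $\sum_{l\le M}\gamma_i^2(Qf_l)_i^2\le\gamma_i/\lambda_M$. By Lemmas~\ref{lem:dec} and~\ref{lem:geometry}(i),
\begin{align*}
\sum_{l\le M}\E(\widehat f_l(\bx)-f_l(\bx))^2\le\frac1{N\lambda_M}\Big(16gM+\E\sum_{i:\gamma_i>g}\gamma_i\Big)\precsim M\big(\varepsilon+d^{3/2}e^{-d/4}\big).
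\end{align*}
For small $\varepsilon$ and large $d$, the left side is at most $M/4$. Then $\sum_{l\le M}\E f_l(\bx)\widehat f_l(\bx)\ge M/2$ by the Cauchy--Schwarz inequality.

Write $\widehat f(x)=\sum_{j\le n}u_j(x)y_j$ and $\Pi(x,x')=\sum_{l\le M}f_l(x)f_l(x')$, so that $\E\,\Pi(\bx,x_j)^2=M$. We obtain
\begin{align*}
\frac M2\le\E\sum_{j\le n}u_j(\bx)\Pi(\bx,x_j)\le\Big(\E\sum_{j\le n}u_j(\bx)^2\Big)^{1/2}\sqrt{nM}.
\end{align*}
Hence $\bV\ge\sigma^2M/(4n)$, which tends to $\varepsilon\sigma^2/(4d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
For $\alpha\le1$, the metric $\|x-x'\|^\alpha$ embeds isometrically in a Hilbert space \citep{Sch}. Every kernel matrix is then a Laplace kernel matrix, and the proof of Theorem~\ref{thm:main} applies.

For $\alpha>1$, let $\varphi(r)=e^{-r^\alpha}$ and let $\mu$ be uniform on $\{0,\varepsilon,1\}$. With probability $3^{-n-1}$, we have $x_1=0$, $x_2=\dots=x_n=\varepsilon$ and $\bx=1$. On this event, the total weights $u,u'$ of the locations $0,\varepsilon$ satisfy
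\begin{align*}
u-u'=\frac{\varphi(1)-\varphi(1-\varepsilon)}{1-\varphi(\varepsilon)}\sim\varphi'(1)\,\varepsilon^{1-\alpha}\qquad(\varepsilon\to0).
\end{align*}
The conditional variance is at least $(u^2+u'^2)/n$, which tends to infinity.
\end{proof}

\section{Lemmas}\label{app:lem}

We prove Lemma~\ref{lem:geometry}. The three lemmas that come first hold for any fixed distinct points in $\R^d$. The first and third use random Fourier features and random partitions, as in \cite{RR}.

\begin{lemma}[Low frequencies are locally polynomial]\label{lem:taylor}
Suppose that the points are covered by $J$ balls of radius $s$, and let $q\ge2$ be an integer. There is a subspace $\cV\subset\R^N$ with $\dim\cV\le J\binom{d+q}q$ and the following property. For every $t>0$ there are random vectors $z,\zeta$ such that
\begin{align*}
\E zz^\top=Z_t,\qquad z-\zeta\in\cV,\qquad\E\zeta_i^2\le t^{-1/2}\Big(\frac{4ets^2}q\Big)^q\quad\text{for all } i.
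\end{align*}
\end{lemma}

\begin{proof}
Assign each point to one ball containing it. Let $\cV$ consist of the vectors that agree, on the points assigned to each ball, with a polynomial of degree less than $q$.

Put $\pi_t=\int_0^t\nu$. Draw $u$ with density $\nu/\pi_t$ on $(0,t)$, then $\xi\sim\mathcal N(0,2uI_d)$, and an independent uniform phase $\phi\in[0,2\pi]$. The vector $z_i=\sqrt{2\pi_t}\cos(\langle\xi,x_i\rangle+\phi)$ satisfies $\E zz^\top=Z_t$. Let $\zeta_i$ be the remainder in the Taylor expansion of degree $q-1$ about the center $c$ of the ball of $x_i$. Then $|\zeta_i|\le\sqrt{2\pi_t}\,|\langle\xi,x_i-c\rangle|^q/q!$. The $2q$th moment of a standard Gaussian is at most $2^qq!$, so
\begin{align*}
\E\zeta_i^2\le\frac{2(4s^2)^q}{q!}\int_0^tu^q\nu_0(u)\,du\le t^{-1/2}\,\frac{(4ts^2)^q}{q!}.
\end{align*}
It remains to use $q!\ge(q/e)^q$.
\end{proof}

\begin{lemma}[Few large leave-one-out variances]\label{lem:count}
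In the setting of Lemma~\ref{lem:taylor}, at most $2J\binom{d+q}q$ indices satisfy $\gamma_i>256s/\sqrt q$.
\end{lemma}

\begin{proof}
Let $I$ be the set of these indices, and let $t=q/(16s^2)$, so that the threshold equals $64t^{-1/2}$. By Lemma~\ref{lem:ridge}, the principal submatrix $K_I$ has all eigenvalues at least $4t^{-1/2}$.

Let $P$ be the orthogonal projection of $\R^I$ onto the orthogonal complement of the restriction of $\cV$. The matrix $K-Z_t$ is positive semidefinite, with diagonal entries $\int_t^\infty\nu\le t^{-1/2}$. Also $Pz_I=P\zeta_I$ and $\E\zeta_i^2\le t^{-1/2}$. Therefore
\begin{align*}
4t^{-1/2}(|I|-\dim\cV)\le{\rm Tr}(PK_I)\le\E\|\zeta_I\|^2+|I|\,t^{-1/2}\le2|I|\,t^{-1/2},
\end{align*}
which gives $|I|\le2\dim\cV$.
\end{proof}

\begin{lemma}[Isolated points]\label{lem:isolated}
For every $m\ge1$, we have $K^{\circ m}\succeq\diag\big(\max\{0,1-\sum_{i\ne j}e^{-mr_{ij}}\}\big)_j$.
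\end{lemma}

\begin{proof}
Cut $\R^d$ by a Poisson process of hyperplanes $\{x:\langle\xi,x\rangle=c\}$. Take its intensity to be $m\sqrt{\pi/2}$ times the product of the standard Gaussian measure in $\xi$ and Lebesgue measure in $c$. The number of hyperplanes separating $x_i$ from $x_j$ is Poisson with mean $mr_{ij}$. Thus $K^{\circ m}$ is the expectation of the matrix that indicates which pairs of points share a cell.

That matrix is block diagonal with all-ones blocks, so it dominates the diagonal matrix indicating which points are alone in their cells. By the union bound, $x_j$ is alone with probability at least $1-\sum_{i\ne j}e^{-mr_{ij}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
By \eqref{eq:standing}, $q\ge\max\{4,k/40\}$ and $D\ge8$. Put $\ell=\log(ed/\kappa)\ge1$, so that $\kappa=k\ell$. Then
\begin{align*}
\log\binom{d+q}q\le q\log\frac{2ed}q\le\frac k{20}\log\frac{40ed}k=\frac k{20}(\log40+\log\ell+\ell)\le\frac\kappa2 .
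\end{align*}
For $\lambda\ge1$, assumption (A.3) gives a cover of the support by $J_\lambda\le1+n(e\lambda)^{-D}$ balls of radius $e\lambda\rho$. Hence
\begin{align}\label{eq:dim}
J_\lambda\binom{d+q}q\le e^{\kappa/2}+ne^{-\kappa/2}\lambda^{-8}.
\end{align}
We will also use the bound
\begin{align}\label{eq:npower}
n^{2/D}\le n^{1/4}\le ne^{-3\kappa/4}.
\end{align}

\emph{Part (i).} By Lemma~\ref{lem:count}, the number of indices with $\gamma_i>\lambda g$ is at most twice the right side of \eqref{eq:dim}. The support has diameter at most $2R$, so $\gamma_i\le1-e^{-2r_{ij}}\le4R$ for any $j\neq i$. Integrating the counting bound and using $R=\rho n^{1/D}$ and \eqref{eq:npower},
\begin{align*}
\sum_{i:\gamma_i>g}\gamma_i=\int_0^{4R}\#\{i:\gamma_i>\max(g,y)\}\,dy\le8Re^{\kappa/2}+4gne^{-\kappa/2}\precsim n\rho\,e^{-\kappa/4}.
\end{align*}

\emph{Part (ii).} By (A.4),
\begin{align*}
n\Prob(r_{12}\le s)\le\min\{n,(Ls/\rho)^D\}\le(eLs/\rho)^\kappa .
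\end{align*}
The second inequality is clear if $Ls\le\rho$ or $\kappa=D$, and otherwise it follows from $n=e^\kappa$. Integrate against $\tau e^{-\tau s}ds$ and use $\Gamma(\kappa+1)\le\kappa^\kappa$. This gives $\E\sum_{i\ne j}e^{-\tau r_{ij}}\le(eL\kappa/(\tau\rho))^\kappa$ for all $\tau>0$.

Let $l_j$ be the least integer $l\ge0$ with $\sum_{i\ne j}\exp(-2^lm_*r_{ij})\le1/2$. By Markov's inequality, $\Prob(l_j>l)\le2(e2^l)^{-\kappa}$, and hence $\E4^{l_j}\le2$. By \eqref{eq:power} and Lemma~\ref{lem:isolated},
\begin{align}\label{eq:lowerdiag}
K\succeq\sum_{l\ge0}2^{-l-1}\,\frac{K^{\circ2^lm_*}}{2^lm_*}\succeq\diag\Big(\frac{4^{-l_j}}{4m_*}\Big).
\end{align}
Let $\cJ$ be the set of $j$ with $l_j=0$ and $\min_{i\ne j}r_{ij}\ge r_*$. The first condition fails with probability at most $2e^{-\kappa}$. By (A.4), the second fails with probability at most $e^{-D}$. This proves (ii).

\emph{Part (iii).} Let $A=e^{80}$ and $T=q/(4e^3A\rho^2)$, so that $T^{-1/2}\asymp\rho/\sqrt k$. If $T\le1$, the claim follows from $w_j\le1$, so assume $T>1$. By \eqref{eq:power},
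\begin{align*}
W\preceq2\int_0^\infty\min\{1,1/u\}\,G_u\,\nu(u)\,du=2\int_1^\infty Z_t\,\frac{dt}{t^2}.
\end{align*}
Applying Lemma~\ref{lem:second} for $t\ge T$, we get
\begin{align}\label{eq:wsplit}
w_j\le\frac8{\sqrt T}+2\int_1^Ta_j^\top Z_ta_j\,\frac{dt}{t^2}.
\end{align}

Fix the sample and $t\in[1,T]$. Let $\lambda=(T/t)^{1/4}$, and take $\cV,z,\zeta$ from Lemma~\ref{lem:taylor} with $s=e\lambda\rho$. Write $\E_z$ for the expectation over $z$ and $\zeta$. We have $4ets^2/q=1/(A\lambda^2)$, and $A^{-q}\le e^{-2k}\le\kappa^{-2}$ because $k\ge\log\kappa$. Since $q\ge4$,
\begin{align*}
\E_z\zeta_i^2\le\kappa^{-2}t^{-1/2}(t/T)^2 .
\end{align*}
Decompose $z$ along $\cV$ and its orthogonal complement for the inner product $v^\top Qv'$. For each unit vector $v\in\cV$, we have $\E_z(v^\top Qz)^2\le v^\top QKQv=1$, because $Z_t\preceq K$. The component of $z$ orthogonal to $\cV$ has squared norm at most $\zeta^\top Q\zeta$, and $Q\preceq4m_*\diag(4^{l_i})$ by \eqref{eq:lowerdiag}. Together with \eqref{eq:bessel} and part (ii), this gives
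\begin{align*}
\sum_{j\in\cJ}a_j^\top Z_ta_j=\E_z\sum_{j\in\cJ}(Qz)_j^2\le4m_*\,\E_z\,z^\top Qz\le4m_*\Big(\dim\cV+4m_*\sum_i4^{l_i}\,\E_z\zeta_i^2\Big).
\end{align*}
Now take the expectation over the sample, use \eqref{eq:dim} with $\lambda^{-8}=(t/T)^2$, and integrate:
\begin{align}\label{eq:lowfreq}
\frac1N\E\sum_{j\in\cJ}\int_1^Ta_j^\top Z_ta_j\,\frac{dt}{t^2}\precsim m_*\Big(\frac{e^{\kappa/2}}n+\frac{e^{-\kappa/2}}T+\frac{m_*}{\kappa^2T^{3/2}}\Big).
\end{align}
Since $L\le\sqrt k$ and $T>1$, we have $m_*\precsim\kappa\sqrt T$. Since $R\ge1$, inequality \eqref{eq:npower} gives $T\precsim\kappa n^{2/D}\le\kappa ne^{-3\kappa/4}$. The right side of \eqref{eq:lowfreq} is therefore at most a constant times
\begin{align*}
T^{-1/2}\big(\kappa^2e^{-\kappa/4}+\kappa e^{-\kappa/2}+1\big)\precsim T^{-1/2}.
\end{align*}
With \eqref{eq:wsplit}, this proves (iii).
\end{proof}

\end{document}
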